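\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Pg}{P_{\rm good}}
\newcommand{\Pb}{P_{\rm bad}}

\begin{document}
\title{Identifying long cycles from a single point in transitive actions of finite alternating and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$ act on $k$-element subsets. Linton, Niemeyer and Praeger showed that a random element whose cycles through four random points have length $n$ is an $n$-cycle, except with probability $O(n^{-1/6})$. We show that one point suffices, and we find the exact order of the worst-case error for every number of points. It is $1/n$ from three points onwards. The results extend to the other long cycles used in recognition algorithms, and to all faithful transitive actions of $A_n$ and $S_n$ outside one explicit family, in which the test can fail with probability bounded away from zero.
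\end{abstract}

\noindent{\bf 2020 AMS Classification:} Primary 20B30; Secondary 60C05, 20P05, 05A05

\section{Introduction}

Confirming a prediction of \cite{NP2}, Linton, Niemeyer and Praeger \cite{LNP} proved that, in the action of $S_n$ on $k$-sets, four cycle lengths identify an $n$-cycle with error probability $O(n^{-1/6})$. This paper determines how many cycle lengths are needed and how large the error really is. We write $d(n)$ for the number of divisors of $n$, so that $d(n^2)\le d(n)^2=n^{o(1)}$.

\begin{theorem}\label{thm:short}
Let $H\le\Sym(\Lambda)$ be permutationally isomorphic, via $\varphi$, to $S_n$ acting on $k$-sets, where $2\le k\le n/2$. Choose $h\in H$ and $\lambda_1,\dots,\lambda_M\in\Lambda$ independently and uniformly, and put
\[
E_M=\Prob\bigl(\varphi(h)\text{ is not an $n$-cycle}\bigm|\text{each $\lambda_\nu$ lies in an $h$-cycle of length $n$}\bigr).
\]
The following hold uniformly in $k$.
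\begin{enumerate}
\item[(a)] $E_1\le 13\,d(n)^2/n$ for every $n$.
\item[(b)] $E_1=O(d(n^2)/n)$, $E_2=O((\log\log n)^2/n)$ and $E_3=O(1/n)$. For $k=2$, each of these orders is attained for infinitely many $n$.
\item[(c)] For large $n$ we have $E_4<1/(3n)$, while $E_4>1/(6n)$ if $k=3$ and $6\mid n$.
\end{enumerate}
\end{theorem}

Recognition algorithms also need elements with an $m$-cycle for certain $m$ slightly smaller than $n$. They look for cycles on $\Lambda$ whose length is a multiple of $m$ and a divisor of $rm$, with $m$ and $r$ as in Table~\ref{tbl}. Our main result, Theorem~\ref{thm:main}, covers all bounded $n-m$ and $r$, and it is not restricted to subset actions. It applies to every faithful primitive action of $A_n$ or $S_n$, and to every faithful transitive action outside one family. For $n$-cycles, Theorem~\ref{thm:asym} gives an asymptotic formula for the error in \emph{every} faithful transitive action.

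\begin{table}[ht]
\centering
\begin{tabular}{cclcc}
\toprule
Line&$G$&$n$&$m$&$r$\\
\midrule
1&$S_n$&any&$n$&1\\
2&$S_n$&odd&$n-2$&2\\
3&$S_n$&even&$n-3$&2\\
4&$A_n$&odd&$n$&1\\
5&$A_n$&even&$n-1$&1\\
6&$A_n$&$2,4\pmod 6$&$n-3$&3\\
7&$A_n$&$3,5\pmod 6$&$n-4$&3\\
8&$A_n$&$0\pmod 6$&$n-5$&3\\
9&$A_n$&$1\pmod 6$&$n-6$&3\\
\bottomrule
\end{tabular}
\caption{The parameters considered in \cite{LNP}}\label{tbl}
\end{table}

\subsection{Context of the results}

Warlimont \cite{W} showed that a random solution of $g^n=1$ in $S_n$ fails to be an $n$-cycle with probability $O(1/n)$. For even $n$ this probability is asymptotic to $2/n$. Related equations were studied in \cite{Beals,NP1}. By Theorem~\ref{thm:short}, tracing three points has the same worst-case order of error as evaluating $g^n$. Beker \cite[Proposition 4.1]{Beker} adapted Warlimont's argument to the exact order of $g$. One case of his result is that $g$ has order $n$ with probability $1/n+O(n^{-3+o(1)})$. In our terms this concerns the regular action, and Theorem~\ref{thm:asym}(c) refines and extends that case. For subset actions we know of no improvement on \cite{LNP}.

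Several of our tools come from earlier work. Sorting permutations by their number of long cycles is due to Warlimont, and examining the cycles through three specified points goes back to \cite{Beals}; the two are combined in \cite{NP1}. Periodic subsets of a cycle are analysed in \cite[Section 6]{LNP}. Thomas and Tucker-Drob \cite{TT} bound fixed point ratios by separating intransitive, imprimitive and primitive subgroups, and Lemma~\ref{lem:fpr} is a quantitative statement of the same kind. The main change from \cite{LNP} is that, for small $k$, we examine only the cycles of $g$ that meet the chosen subsets. The dominant error then comes from subsets that straddle exactly two cycles, and it can be computed.

Section~\ref{sec:alg} gives the algorithmic consequence. The main theorems are stated in Section~\ref{sec:state} and deduced in Section~\ref{sec:proof} from the estimates of Sections~\ref{sec:prelim}--\ref{sec:low}.

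\section{Algorithmic application}\label{sec:alg}

Given $0<\varepsilon<1$, the algorithm {\sc FindMCycle} of \cite{LNP} draws up to $\lceil5n\log(2/\varepsilon)\rceil$ random elements. It traces $M$ fresh random points under each, and returns the first element for which all $M$ cycle lengths are multiples of $m$ dividing $rm$. Call the algorithm \emph{$\varepsilon$-reliable} if it returns nothing with probability at most $\varepsilon/2$, and returns an element with no $m$-cycle with probability at most $\varepsilon/2$. For $M=4$, the sufficient condition worked out in \cite[Remark 3.3(c)]{LNP} requires $n>3.3\cdot10^{112}/\varepsilon^{12}$.

\begin{corollary}\label{cor:alg}
Let $G,n,m,r$ be as in Table~\ref{tbl}. Then {\sc FindMCycle} is $\varepsilon$-reliable in each of the following cases.
\begin{enumerate}
\item[(a)] $M=1$, the action is on $k$-sets with $2\le k\le n/2$, and $n\ge2000\,d(m)^2/\varepsilon$.
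\item[(b)] $M=3$, the action is faithful, transitive and not exceptional (see Notation~\ref{not}), and $n\ge c_0/\varepsilon$ for a suitable absolute constant $c_0$.
\end{enumerate}
\end{corollary}

\section{Statement of the main theorems and notation}\label{sec:state}

\begin{notation}\label{not}
Let $G$ be $A_n$ or $S_n$, acting naturally on $\Omega=\{1,\dots,n\}$, with $n\ge5$. Fix an integer $T$. Let $m>n/2$ and $r$ be integers with $0\le t:=n-m\le T$ and $1\le r\le T$, and put $L=rm$. Let $\mathcal N$ be the set of elements of $G$ that contain an $m$-cycle, and assume $\mathcal N\neq\emptyset$. The choice $T=6$ covers Table~\ref{tbl}.

Let $G$ act faithfully and transitively on $\Lambda$. Write $c(\lambda,g)$ for the length of the $g$-cycle through $\lambda$, and similarly $c(\gamma,g)$ for a subset $\gamma$ of $\Omega$. We say that $\lambda$ \emph{passes} if $m\mid c(\lambda,g)$ and $c(\lambda,g)\mid L$. For independent uniform $g\in G$ and $\lambda_1,\dots,\lambda_M\in\Lambda$, put
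\[
\Pg=\Prob(g\in\mathcal N,\text{ all $\lambda_\nu$ pass}),\qquad
\Pb=\Prob(g\notin\mathcal N,\text{ all $\lambda_\nu$ pass}),
\]
and $E_M=\Pb/(\Pg+\Pb)$.

Let $K$ be the stabiliser of $\lambda\in\Lambda$. The action has \emph{level} $k$, where $k<n/2$, if there is a $k$-set $\gamma$ with
\[
\Alt(\Omega\setminus\gamma)\le K\le\Sym(\gamma)\times\Sym(\Omega\setminus\gamma).
\]
Such a set $\gamma=\gamma(\lambda)$ is unique, and $k\ge1$ by faithfulness. If there is no such set, the level is $\infty$. The level is \emph{low} if it is at most $\kappa:=(\log n)^2$, and \emph{high} otherwise. An action of finite level is \emph{oriented} if $\Sym(\Omega\setminus\gamma)\not\le K$. It is \emph{exceptional} if it is oriented, $G=S_n$ and $m\equiv2\pmod4$.

Implied constants depend only on $T$, and also on $M$ when $M$ is said to be fixed. Except in Theorem~\ref{thm:explicit} and Sections~\ref{sec:prelim} and~\ref{sec:trace}, we assume that $n$ is large in terms of these parameters.
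\end{notation}

No primitive action and no subset action is exceptional. In Table~\ref{tbl}, exceptional actions arise only in Line~1. With $\sigma(m)$ denoting the sum of the divisors of $m$, set
\[
\Phi_1(m)=d(m^2),\qquad \Phi_2(m)=\bigl(\sigma(m)/m\bigr)^2,\qquad \Phi_M(m)=1\quad(M\ge3).
\]

\begin{theorem}\label{thm:main}
Assume Notation~\ref{not}, and let $1\le M\le n$.
\begin{enumerate}
\item[(a)] If the action is not exceptional, then $E_M=O(\Phi_M(m)/n)$.
\item[(b)] If the level is high, then $E_M=O(1/n)$.
\item[(c)] If $M$ is fixed, $35\mid m$, and the action is on $2$-sets, then $E_M\gg\Phi_M(m)/n$.
\end{enumerate}
\end{theorem}

Thus (a) is best possible for each fixed $M$ and each line of Table~\ref{tbl}. For the next statement, put $w_k(x,y)=(x+y)^k-x^k-y^k$ and
\[
W_{k,M}(n)=\sum_{\substack{2\le i<j,\ ij\mid n\\ \gcd(i,j)=1}} ij\;w_k\Bigl(\frac1i,\frac1j\Bigr)^M .
\]
Let $\theta=1/2$ if $n$ is odd and the action is oriented, and $\theta=1$ otherwise. Let $\chi=1$ if $6\mid n$, and $\chi=0$ otherwise.

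\begin{theorem}\label{thm:asym}
Assume Notation~\ref{not} with $m=n$ and $r=1$, and fix $M\ge1$.
\begin{enumerate}
\item[(a)] For a non-exceptional action of low level $k$,
\[E_M=\theta\,W_{k,M}(n)/n+O(n^{-2+o(1)}).\]
\item[(b)] For an exceptional action of low level $k$,
\[E_M=1/(2^{kM}+1)+O(n^{-1+o(1)}).\]
\item[(c)] For an action of high level, $E_M=36\chi/n^2+O(n^{-3+o(1)})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:explicit}
Let $G,n,m,r$ be as in Table~\ref{tbl}, with $m>n/2$, and let $G$ act on $k$-sets, where $2\le k\le n/2$. Then $E_1\le1000\,d(m)^2/n$. In Lines $1$ and $4$ we have $E_1\le13\,d(n)^2/n$.
\end{theorem}

\begin{remark}
(a) The exceptional actions cannot be included in Theorem~\ref{thm:main}(a). For example, if $n\equiv2\pmod4$ and $S_n$ acts on the $2n$ cosets of $A_{n-1}$, then $E_4\to1/17$.

(b) The bound on $n-m$ cannot be relaxed to $m\ge15n/16$. Take $n=16p$, $m=15p$ and $r=2$, with $p\ge7$ prime, and let $S_n$ act regularly. Elements of cycle type $(10p,6p)$ give $\Pb\ge1/(60p^2)$. On the other hand, $\Pg\le\frac1{15p}\cdot\frac{d(30p)}{p}=\frac{16}{15p^2}$, because the cycle through a given point outside the $m$-cycle must have length dividing $30p$. Hence $E_M\ge1/65$ for all $M$.

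(c) The constants in Theorems~\ref{thm:main} and~\ref{thm:asym} are effective, but we have not computed them. Theorem~\ref{thm:explicit} is explicit at the cost of replacing $d(m^2)$ by $d(m)^2$.
\end{remark}

\section{Proof of the main theorems}\label{sec:proof}

The estimates for $\Pg$ are in Lemma~\ref{lem:aper} and Proposition~\ref{prop:good}. Those for $\Pb$ are in Propositions~\ref{prop:explicit}, \ref{prop:high}, \ref{prop:low} and~\ref{prop:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:good} gives $E_M\le\Pb/\Pg=O(n\Pb)$. Parts (a) and (b) now follow from Propositions~\ref{prop:high} and~\ref{prop:low}(a). In part (c) we have $\Pg\le2/m$ and $\Pb=O(n^{-2+o(1)})$, so $E_M\gg n\Pb$, and Proposition~\ref{prop:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
By Proposition~\ref{prop:good}, $\Pg=|S_n:G|\,n^{-1}(1+O(1/n))$. Substitute this in $E_M=\Pb/(\Pg+\Pb)$, together with the value of $\Pb$ from Proposition~\ref{prop:low}(b), \ref{prop:low}(c) or \ref{prop:high} respectively. Note that $W_{k,M}(n)\le n^{o(1)}$ by Proposition~\ref{prop:low}(a),(b), and that $G=S_n$ when $n$ is even.
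\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
In Lines 1 and 4 the claim is trivial for $n<52$. For $n\ge52$, Lemma~\ref{lem:aper} and Proposition~\ref{prop:explicit} give
\[
E_1\le\frac{12\,d(n)^2/n^2}{(1-3/n)/n}\le\frac{13\,d(n)^2}{n}.
\]
The general claim is trivial for $n\le4000$, so let $n>4000$. In every line, the proportion of $g\in G$ with $g\in\mathcal N$ and $g^L=1$ is at least $9/(40m)$; see \cite[Table 1]{LNP}. By Lemma~\ref{lem:aper},
\begin{equation}\label{eq:goodexp}
\Pg\ge\frac9{40m}\Bigl(1-\frac9m\Bigr).
\end{equation}
Since $r\le3$, $t\le6$ and $d(L)\le2d(m)$, Proposition~\ref{prop:explicit} yields
\[
E_1\le\frac{80}9\cdot\frac{112\,d(m)^2+12m\,2^{-m/18}}{n(1-9/m)}<\frac{1000\,d(m)^2}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Part (a) is contained in Theorem~\ref{thm:explicit}. Part (b) follows from Theorem~\ref{thm:main}, because $\sigma(n)/n=O(\log\log n)$, and this order is attained when $n$ is a product of initial primes.

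For (c) we use Theorem~\ref{thm:asym}. The polynomial $w_k(x,y)/(xy)$ has non-negative coefficients. At $(1/2,1/3)$ it takes the values $2$, $5/2$ and $22/9$ for $k=2,3,4$, and it is less than $6(5/6)^5<5/2$ for $k\ge5$. Hence
\[
W_{k,4}(n)\le\Bigl(\frac52\Bigr)^4\sum_{\substack{2\le i<j\\\gcd(i,j)=1}}\frac1{(ij)^3}
=\frac{625}{32}\Bigl(\frac{\zeta(3)^2}{\zeta(6)}-2\zeta(3)+1\Bigr)=0.316\ldots<\frac13 .
\]
If $6\mid n$, the term $(i,j)=(2,3)$ alone gives $W_{3,4}(n)\ge6(5/12)^4>1/6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
We have $\Pg\ge1/(5n)$. In case (a) this follows from \eqref{eq:goodexp}. In case (b), Proposition~\ref{prop:good} gives $\Pg\ge\frac9{40m}(1-O(1/n))$, which suffices. So nothing is returned with probability at most $(1-\frac1{5n})^{5n\log(2/\varepsilon)}\le\varepsilon/2$. Given that an element is returned, it lies outside $\mathcal N$ with probability $E_M$, and $E_M\le\varepsilon/2$ by Theorem~\ref{thm:explicit} or Theorem~\ref{thm:main}(a).
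\end{proof}

\section{Preliminaries}\label{sec:prelim}

Write $(n)_s=n(n-1)\cdots(n-s+1)$. An event has at most twice the probability in $A_n$ that it has in $S_n$; we use this without comment.

\begin{lemma}\label{lem:count}
Let $g$ be uniform in $S_n$.
\begin{enumerate}
\item[(a)] The probability that $s$ given points lie in distinct cycles of given lengths is at most $1/(n)_s$.
\item[(b)] Let $\alpha,\beta,\alpha'$ be distinct points and let $0<f<a$. The probability that $\alpha$ and $\alpha'$ lie in distinct cycles of given lengths $a$ and $b$, and that $\beta=\alpha^{g^f}$, is at most $1/(n)_3$.
\item[(c)] If $a_1+\dots+a_s\le n$, the expected number of ordered $s$-tuples of distinct cycles with lengths $a_1,\dots,a_s$ is $1/(a_1\cdots a_s)$. If $a_1+\dots+a_s\le n-2$, this remains true conditionally on the parity of $g$.
\item[(d)] The probability that $g$ has more than $x$ cycles is at most $(n+1)2^{-x}$.
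\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), fill in the unspecified places of the given cycles and then permute the remaining points. When the lengths fit, this gives $(n-s)!$ and $(n-3)!$ permutations respectively. For (c), there are $(n)_a/(a_1\cdots a_s)$ tuples of disjoint cycles, where $a=\sum a_i$. Each has $(n-a)!$ completions, and half of these are even if $n-a\ge2$. Part (d) follows from Markov's inequality and the identity $\sum_g2^{\#\text{cycles of }g}=(n+1)!$.
\end{proof}

A subset of a cycle $C$ of $g$ is \emph{periodic} if it is invariant under a non-identity element of the cyclic group induced by $g$ on $C$. Otherwise it is \emph{aperiodic}, and then it has exactly $|C|$ images under $\langle g\rangle$. Note that $c(\gamma,g)$ is the least common multiple of the numbers $c(\gamma\cap C,g)$ over all cycles $C$.

\begin{lemma}\label{lem:aper}
Let $C$ be a cycle of $g$ of length $\ell\ge36$. For $0<j<\ell$, the proportion of periodic $j$-subsets of $C$ is at most $3/\ell$. Consequently, if $g\in\mathcal N$, $m\ge36$ and $1\le k\le n/2$, then a uniform $k$-set $\gamma$ satisfies $m\mid c(\gamma,g)$ with probability at least $1-(t+3)/m$.
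\end{lemma}

\begin{proof}
A periodic $j$-subset is invariant under the subgroup of some prime order $p$. Then $p$ divides $j$ and $\ell$, so $p\le\ell/2$. For a given $p$ there are $\binom{\ell/p}{j/p}\ge\ell/p$ such subsets, and $\binom\ell j\ge\binom{\ell/p}{j/p}^p$. So their proportion is at most $(p/\ell)^{p-1}$. Summing over $p$ gives at most
\[
\frac2\ell+\frac1{\ell^2}\sum_{p\ge3}p^22^{3-p}\le\frac2\ell+\frac{36}{\ell^2}\le\frac3\ell .
\]
For the last assertion, $\gamma$ misses the $m$-cycle with probability at most $t/n$, and it cannot contain that cycle. Now condition on the size of the intersection.
\end{proof}

\section{Tracing $k$-subsets}\label{sec:trace}

The explicit bound comes from revealing two cycles of $g$, one after the other.

\begin{lemma}\label{lem:step}
Let $|X|=N$, and let $\alpha\in Y\subset X$ with $|Y|\le N/2$. Let $g$ be uniform in $\Sym(X)$, and let $C$ be its cycle through $\alpha$. For $\ell\le N$, write $\ell=qf$ with $f=\gcd(\ell,L)$. Then
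\[
\Prob\bigl(|C|=\ell\text{ and $Y\cap C$ is $g^L$-invariant}\bigr)\le2^{1-q}/N.
\]
In particular, $Y$ is $g^L$-invariant with probability at most $2d(L)/N$.
\end{lemma}

\begin{proof}
We have $\Prob(|C|=\ell)=1/N$. Given this event, $\alpha^g,\dots,\alpha^{g^{\ell-1}}$ is a uniform sequence of distinct points of $X\setminus\{\alpha\}$. Invariance requires the $q-1$ terms in positions $f,2f,\dots,(q-1)f$ to lie in $Y$. This has probability at most $(|Y|/N)^{q-1}\le2^{1-q}$. For the last assertion, sum over $f\mid L$ and $q\ge1$.
\end{proof}

\begin{proposition}\label{prop:explicit}
Let $G$ act on $k$-sets, with $1\le k\le n/2$, and let $M=1$. Then
\[
\Pb\le|S_n:G|\left(\frac{(8r+4)\,d(L)^2}{nm}+\frac{2t}n\,2^{-m/(rt)}\right),
\]
where the second term is omitted if $t=0$.
\end{proposition}

\begin{proof}
It suffices to treat $G=S_n$ and a fixed $k$-set $\gamma$. Choose $\alpha\in\gamma$, and let $C$ be the cycle through $\alpha$. Write its length as $\ell=qf$, as in Lemma~\ref{lem:step}. If $g\notin\mathcal N$ and $\gamma$ passes, then $\ell\neq m$ and $\gamma$ is $g^L$-invariant.

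If $\ell>m$, then $f$ divides $r(\ell-m)\le rt$, so $q>m/(rt)$. There are $t$ such lengths, and Lemma~\ref{lem:step} gives the second term.

Now let $\ell<m$. Since $r(m-\ell)$ is a positive multiple of $f$, we have $\ell\le qr(m-\ell)$. Therefore
\[
n-\ell\ge m-\ell\ge m/(qr+1).
\]
Condition on the cycle $C$, so that $g$ is uniform on $X=\Omega\setminus C$. If $\gamma\cap X$ is empty or equal to $X$, then $g^\ell$ fixes $\gamma$, and $\gamma$ does not pass. Otherwise apply Lemma~\ref{lem:step} to the smaller of $\gamma\cap X$ and $X\setminus\gamma$. It shows that $\gamma$ passes with conditional probability at most $2d(L)/(n-\ell)$. So the lengths $\ell<m$ contribute at most
\[
\sum_{f\mid L}\sum_{q\ge1}\frac{2^{1-q}}n\cdot\frac{2d(L)(qr+1)}m=\frac{(8r+4)\,d(L)^2}{nm}.\qedhere
\]
\end{proof}

\section{Fixed point ratios and $\Pg$}\label{sec:fpr}

We use the theorem of Praeger and Saxl \cite{PS} that a primitive group of degree $N$ which does not contain $A_N$ has order less than $4^N$.

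\begin{lemma}\label{lem:fpr}
Fix $\delta>0$, and let $n$ be large in terms of $\delta$. In an action of high level, an element $x\in G$ that moves at least $\delta n$ points of $\Omega$ fixes at most a proportion $n^{-10}$ of $\Lambda$.
\end{lemma}

\begin{proof}
Let $K$ be a point stabiliser, and let $y$ be a uniform $S_n$-conjugate of $x$. The proportion in question is $|x^G\cap K|/|x^G|\le2\Prob(y\in K)$.

We reveal values $\alpha^y$ one at a time. Let $R$ consist of the points queried so far and their images, and suppose that $|R|\le\kappa$. The conditional distribution of $y$ is invariant under conjugation by $\Sym(\Omega\setminus R)$, which is $2$-transitive on $\Omega\setminus R$. Moreover, at least $\delta n-2\kappa$ points outside $R$ are moved by $y$ to points outside $R$. Hence, for distinct $\beta,\beta'\notin R$, the conditional probability that $\beta^y=\beta'$ lies between $(\delta n-2\kappa)/n^2$ and $1/(n-\kappa-1)$. It follows that, conditionally on what has been revealed,
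\begin{equation}\label{eq:escape}
\Prob(\beta^y\notin B)\ge\delta/3\qquad\text{whenever }\beta\notin R\text{ and }|B|\le n/2.
\end{equation}

\emph{Case 1: $K$ has an invariant set $B$ with $\kappa<|B|\le n/2$.} In each of $\lfloor\kappa/4\rfloor$ rounds, choose $\beta\in B\setminus R$ and reveal $\beta^y$. By \eqref{eq:escape}, $\Prob(y\in K)\le(1-\delta/3)^{\lfloor\kappa/4\rfloor}$.

Suppose that Case 1 does not hold. Then every $K$-orbit has size at most $\kappa$ or at least $n-\kappa$. If all orbits were of the first kind, a union of them would have size in $(\kappa,2\kappa]$, which is Case 1. So $K$ has an orbit $\Gamma$ with $|\Gamma|\ge n-\kappa$.

\emph{Case 2: $K^\Gamma$ is imprimitive.} Fix a non-trivial block system. There are at least $|\Gamma|/3>\kappa$ disjoint pairs of points, each lying within a block. In each of $\lfloor\kappa/4\rfloor$ rounds, choose such a pair $\alpha,\beta$ outside $R$, and reveal $\alpha^y$ and then $\beta^y$. With conditional probability at least $1/2$ we have $\alpha^y\neq\beta$, so that $\beta$ is still outside $R$ after the first step. If $y\in K$, then $\beta^y$ lies in the block containing $\alpha^y$, and this block has size at most $n/2$. By \eqref{eq:escape}, $\Prob(y\in K)\le(1-\delta/6)^{\lfloor\kappa/4\rfloor}$.

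\emph{Case 3: $K^\Gamma$ is primitive and does not contain $\Alt(\Gamma)$.} Then $|K|\le4^n\lfloor\kappa\rfloor!$. There are $s\ge\delta n/3$ disjoint pairs $\{\alpha_i,\alpha_i^x\}$ of distinct points. Conjugating $x$ by the permutations of $\{\alpha_1^x,\dots,\alpha_s^x\}$ gives $s!$ different elements. Hence $\Prob(y\in K)\le4^n\lfloor\kappa\rfloor!/s!$.

In each of these cases the bound is less than $n^{-11}$ for large $n$. It remains to exclude $K^\Gamma\ge\Alt(\Gamma)$. In that situation, the pointwise stabiliser of $\Omega\setminus\Gamma$ in $K$ induces a normal subgroup of $K^\Gamma$ of index at most $\lfloor\kappa\rfloor!<|\Gamma|!/2$. This subgroup is non-trivial, so it contains $\Alt(\Gamma)$. Thus $\Alt(\Gamma)\le K$ and the level is low, a contradiction.
\end{proof}

\begin{proposition}\label{prop:good}
If $g\in\mathcal N$ and $g^L=1$, then a proportion $1-O(1/n)$ of the points of $\Lambda$ pass. Hence $\Pg\gg1/n$ for $1\le M\le n$. If $m=n$ and $M$ is fixed, then $\Pg=|S_n:G|\,n^{-1}(1+O(1/n))$.
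\end{proposition}

\begin{proof}
Since $g^L=1$, every $c(\lambda,g)$ divides $L$. Suppose that the level $k$ is low. The map $\lambda\mapsto\gamma(\lambda)$ is equivariant, so $\gamma(\lambda)$ is a uniform $k$-set and $c(\gamma(\lambda),g)$ divides $c(\lambda,g)$. Lemma~\ref{lem:aper} now applies.

Suppose that the level is high. A point that does not pass is fixed by $g^f$ for some $f\mid L$ with $m\nmid f$. Each such power moves at least $m$ points of $\Omega$. By Lemma~\ref{lem:fpr}, these points form a proportion at most $Ln^{-10}$ of $\Lambda$.

Finally, $G$ contains the $m$-cycles unless $G=A_n$ and $m$ is even. In that case $t\ge2$, and $G$ contains the products of an $m$-cycle and a disjoint transposition. In either case we obtain elements of $\mathcal N$ of order $m$ forming a proportion at least $1/(m\,t!)$ of $G$. So $\Pg\ge(1-O(1/n))^M/(m\,t!)$. If $m=n$, then $\mathcal N$ is the set of $n$-cycles, which has proportion $|S_n:G|/n$.
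\end{proof}

\section{Bounding $\Pb$ at high level}\label{sec:high}

A divisor $f=rm/j$ of $L$ with $j<r$ exceeds $n$ when $n$ is large. Therefore
\begin{equation}\label{eq:div}
f\mid L,\quad f\le n,\quad f\ne m\qquad\Longrightarrow\qquad f\le\frac{r}{r+1}\,n .
\end{equation}

\begin{proposition}\label{prop:high}
At high level, $\Pb=O(n^{-2})$ for all $M\ge1$. If $m=n$, $r=1$ and $M$ is fixed, then $\Pb=36\chi/n^3+O(n^{-4+o(1)})$.
\end{proposition}

\begin{proof}
Put $\delta=1/(50(r+1))$. A point that passes is fixed by $g^L$. By Lemma~\ref{lem:fpr}, the elements $g$ for which $g^L$ moves at least $\delta n$ points contribute at most $n^{-10}$ to $\Pb$. By Lemma~\ref{lem:count}(d), the elements with more than $\kappa$ cycles contribute $O(n^{-10})$.

Call a cycle \emph{long} if its length divides $L$ and is at least $n/(\log n)^3$. Let $\mathcal S_j$ be the set of the remaining elements $g\notin\mathcal N$ that have exactly $j$ long cycles. By Lemma~\ref{lem:count}(c), for fixed $j$ the probability of having at least $j$ long cycles is at most
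\begin{equation}\label{eq:long}
2\bigl(d(L)(\log n)^3/n\bigr)^j=n^{-j+o(1)}.
\end{equation}

The long cycles of $g\in\mathcal S_j$ cover more than $n-\delta n-n/\log n\ge(1-2\delta)n$ points. By \eqref{eq:div}, each has length at most $(1-50\delta)n$. So $\mathcal S_0$ and $\mathcal S_1$ are empty, and for $g\in\mathcal S_2$ both long cycles have length greater than $48\delta n$. Only $O(1)$ divisors of $L$ are this large, so $\Prob(g\in\mathcal S_2)=O(n^{-2})$. Together with \eqref{eq:long} for $j=3$, this proves the first assertion.

Now let $m=n$ and $r=1$. By \eqref{eq:long} we need only consider $\mathcal S_2$ and $\mathcal S_3$. The long cycles have lengths $n/i$ with $i\ge2$, and the sum of the fractions $1/i$ lies in $(49/50,1]$. A sum of at most three unit fractions that is less than $1$ is at most $41/42$. So the sum equals $1$, and $g$ has one of the cycle types
\[
(\tfrac n2,\tfrac n2),\qquad(\tfrac n3,\tfrac n3,\tfrac n3),\qquad(\tfrac n2,\tfrac n4,\tfrac n4),\qquad(\tfrac n2,\tfrac n3,\tfrac n6).
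\]
The first three types have order less than $n$, so no point passes. The last occurs only if $6\mid n$. Then $G=S_n$, and this type has probability $36/n^3$. For such $g$ we have $g^n=1$, while $g^{n/p}$ moves at least $n/3$ points for each prime $p\mid n$. By Lemma~\ref{lem:fpr}, all $M$ points pass with probability $1-O(n^{-9})$.
\end{proof}

\section{Bounding $\Pb$ at low level}\label{sec:low}

In this section the action has level $k\le\kappa$. The sets $\gamma_\nu=\gamma(\lambda_\nu)$ are independent uniform $k$-sets, and we put $U=\gamma_1\cup\dots\cup\gamma_M$.

\begin{lemma}\label{lem:lift}
Let $\gamma=\gamma(\lambda)$, and let $e$ be the least common multiple of the lengths of the $g$-cycles meeting $\gamma$. Then $c(\gamma,g)\mid c(\lambda,g)\mid2e$. The element $g^e$ moves $\lambda$ if and only if the action is oriented and $g^e$ is odd. If the action is not exceptional and $m\mid c(\lambda,g)$, then $m\mid e$.
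\end{lemma}

\begin{proof}
The first divisibility holds by equivariance. The element $g^e$ lies in $\Sym(\Omega\setminus\gamma)$. The stabiliser of $\lambda$ meets this group in $\Alt(\Omega\setminus\gamma)$ if the action is oriented, and contains it otherwise. This proves the second divisibility and the statement about $g^e$. Finally, suppose that $m\mid c(\lambda,g)$ and $m\nmid e$. Then $g^e$ moves $\lambda$, so the action is oriented, $G=S_n$ and $e$ is odd. Since $m\mid2e$, we get $m\equiv2\pmod4$, and the action is exceptional.
\end{proof}

Let $J=\{qf:1\le q\le k,\ f\mid L\}$, so that $|J|\le n^{o(1)}$. If $\lambda_\nu$ passes and a cycle $C$ meets $\gamma_\nu$, then $\gamma_\nu$ contains a $g^L$-orbit of size $|C|/\gcd(|C|,L)$. Hence
\begin{equation}\label{eq:J}
\text{if all $\lambda_\nu$ pass, then every cycle meeting $U$ has its length in $J$.}
\end{equation}
Let $\mathcal Z$ be the event that at least one of the following holds:
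\begin{itemize}
\item $U$ meets three distinct cycles with lengths in $J$;
\item $U$ meets distinct cycles $C,C'$ with lengths in $J$, and some $\gamma_\nu\cap C$ is non-empty and periodic.
\end{itemize}

\begin{lemma}\label{lem:Z}
For fixed $M$ we have $\Prob(\mathcal Z)=O(n^{-3+o(1)})$.
\end{lemma}

\begin{proof}
Condition on the sets $\gamma_\nu$. By Lemma~\ref{lem:count}(a), the first alternative has probability at most $2(kM)^3|J|^3/(n)_3$. In the second alternative, $\gamma_\nu\cap C$ contains distinct points $\alpha$ and $\beta=\alpha^{g^{|C|/p}}$ for some prime $p\le k$ dividing $|C|$, and $C'$ contains a point $\alpha'\in U$. By Lemma~\ref{lem:count}(b), this has probability at most $2(kM)^3k|J|^2/(n)_3$.
\end{proof}

Let $\mathcal D$ be the set of pairs $a<b$ of divisors of $L$ such that $a,b\ne m$, $a+b\le n$ and $m\mid\lcm(a,b)$. For $(a,b)\in\mathcal D$, let $\mathcal B(a,b)$ be the event that $g$ has cycles $C,C'$ of lengths $a,b$ such that every $\gamma_\nu$ lies in $C\cup C'$ and meets both. These events are pairwise disjoint, since $\gamma_1$ determines the two cycles. Put
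\[
\pi(a,b)=\left(\binom{a+b}k-\binom ak-\binom bk\right)\Big/\binom nk .
\]
By Lemma~\ref{lem:count}(c), $\Prob(\mathcal B(a,b))\le2\pi(a,b)^M/(ab)$. Moreover,
\begin{equation}\label{eq:B}
\Prob(\mathcal B(a,b))=\pi(a,b)^M/(ab)\qquad\text{if }a+b\le n-2,
\end{equation}
and \eqref{eq:B} also holds conditionally on the parity of $g$.

\begin{lemma}\label{lem:pi}
For $(a,b)\in\mathcal D$ we have $\pi(a,b)=O(ab/n^2)$, uniformly in $k$, and
\[
|\pi(a,b)-w_k(a/n,b/n)|\le k^4ab/n^3.
\]
\end{lemma}

\begin{proof}
We may assume that $k\ge2$. Fix disjoint sets $C,C'$ of sizes $a,b$. List a uniform $k$-set in random order, and take a union bound over a position in $C$ and a position in $C'$. This gives
\begin{equation}\label{eq:pi}
\pi(a,b)\le k(k-1)\frac{ab}{n(n-1)}\Bigl(\frac{a+b}n\Bigr)^{k-2}\le\frac{k^2ab}{n^2}\Bigl(\frac{a+b}n\Bigr)^{k-2}.
\end{equation}
Put $\eta=1/(2r+2)$. If $a+b\le(1-\eta)n$, the first claim follows because $k^2(1-\eta)^{k-2}$ is bounded. Otherwise $a,b\ge\eta n$ by \eqref{eq:div}, and the claim follows from $\pi(a,b)\le1$.

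Next, $w_k(a/n,b/n)$ is the probability that $k$ independent uniform points lie in $C\cup C'$ and meet both sets. It equals $(1-\xi)\pi(a,b)+\pi'$. Here $\xi\le k^2/n$ is the probability that two of the points coincide, and $\pi'$ is the probability that the stated event occurs together with a coincidence. Given that two specified points coincide, the points meet both $C$ and $C'$ with probability at most $k^2ab/n^2$. So $0\le\pi'\le k^4ab/n^3$. By \eqref{eq:pi}, also $0\le\xi\pi(a,b)\le k^4ab/n^3$.
\end{proof}

\begin{proposition}\label{prop:low}
Suppose that the level $k$ is low.
\begin{enumerate}
\item[(a)] If the action is not exceptional, then $\Pb=O(\Phi_M(m)/n^2)$ for all $M\ge1$.
\item[(b)] If the action is not exceptional, $m=n$, $r=1$ and $M$ is fixed, then
\[\Pb=|S_n:G|\,\theta\,W_{k,M}(n)/n^2+O(n^{-3+o(1)}).\]
\item[(c)] If the action is exceptional, $m=n$, $r=1$ and $M$ is fixed, then
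\[\Pb=2^{-kM}/n+O(n^{-2+o(1)}).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that the action is not exceptional. Assume that $g\notin\mathcal N$, that all $\lambda_\nu$ pass, and that $\mathcal Z$ does not occur. If some $\gamma_\nu$ lay inside one cycle $C$, then Lemma~\ref{lem:lift} would give $m\mid|C|$. As $m>n/2$, this would force $|C|=m$, which is not the case. So each $\gamma_\nu$ meets at least two cycles.

By \eqref{eq:J} and the definition of $\mathcal Z$, the set $U$ meets exactly two cycles, of lengths $a\le b$ say, and each $\gamma_\nu$ meets both in aperiodic sets. Thus $c(\gamma_\nu,g)=\lcm(a,b)$. By Lemma~\ref{lem:lift}, this number divides $L$ and is divisible by $m$. Neither length is $m$, so $a\ne b$. Hence $(a,b)\in\mathcal D$ and $\mathcal B(a,b)$ occurs.

(a) Since $\Pb$ is non-increasing in $M$, we may assume that $M\le3$. Write $a=L/j$ and $b=L/i$. The condition $m\mid\lcm(a,b)$ says that $\gcd(i,j)$ divides $r$. By Lemmas~\ref{lem:Z} and~\ref{lem:pi},
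\[
\Pb\ll n^{-3+o(1)}+\frac1{n^2}\sum_{\substack{i,j\mid L\\\gcd(i,j)\mid r}}(ij)^{1-M}.
\]
There are $d(L^2)$ ordered pairs of coprime divisors of $L$. So for $M=1$ the sum is at most $d(r)d(L^2)=O(d(m^2))$. For $M=2$ it is at most $(\sigma(L)/L)^2=O((\sigma(m)/m)^2)$. For $M=3$ it is at most $\zeta(2)^2$.

(b) Here $\mathcal D$ consists of the pairs $(n/j,n/i)$ with $2\le i<j$, $\gcd(i,j)=1$ and $ij\mid n$. In particular $a+b\le5n/6$, so \eqref{eq:B} applies. Suppose that $\mathcal B(a,b)$ occurs and $\mathcal Z$ does not. Then $g\notin\mathcal N$ and $c(\gamma_\nu,g)=n$ for all $\nu$. By Lemma~\ref{lem:lift} with $e=n$, all $\lambda_\nu$ pass unless the action is oriented and both $n$ and $g$ are odd, in which case none passes.

So, up to $O(\Prob(\mathcal Z))$, the probability $\Pb$ equals $\sum_{\mathcal D}\pi(a,b)^M/(ab)$, multiplied by $1/2$ if $G=S_n$, $n$ is odd and the action is oriented. If $G=A_n$, then $n$ is odd and the action is oriented, so $\theta=1/2$. Hence the multiplier is $|S_n:G|\,\theta$ in every case. By Lemma~\ref{lem:pi}, replacing each $\pi(a,b)$ by $w_k(a/n,b/n)$ changes the sum by at most $M|\mathcal D|k^4/n^3=O(n^{-3+o(1)})$. The resulting sum is $W_{k,M}(n)/n^2$.

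(c) By \eqref{eq:J} and Lemma~\ref{lem:count}(a), the outcomes in which $U$ meets two or more cycles contribute at most $(kM)^2|J|^2/(n)_2=O(n^{-2+o(1)})$ to $\Pb$. So suppose that $U$ lies in one cycle $C$ with $|C|<n$. If the points pass, then Lemma~\ref{lem:lift} shows that $n$ divides $2|C|$, so $|C|=n/2$, and also that $g$ is odd.

Conversely, suppose that $g$ is odd, that $U$ lies in a cycle $C$ of the odd length $n/2$, and that each $\gamma_\nu$ is aperiodic in $C$. Then $c(\gamma_\nu,g)=n/2$ and $g^{n/2}$ moves $\lambda_\nu$, so $c(\lambda_\nu,g)=n$. By Lemmas~\ref{lem:count}(c) and~\ref{lem:aper}, the contribution of these outcomes is
\[
\frac12\cdot\frac2n\left(\binom{n/2}k\Big/\binom nk\right)^M\bigl(1+O(1/n)\bigr)=\frac{2^{-kM}}n+O\Bigl(\frac{k^2}{n^2}\Bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
If $G$ acts on $2$-sets, $35\mid m$ and $M$ is fixed, then $\Pb\gg\Phi_M(m)/n^2$.
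\end{proposition}

\begin{proof}
Let $i,j$ be coprime divisors of $m$ with $5\mid i$ and $7\mid j$, and let $\{a,b\}=\{m/i,m/j\}$ with $a<b$. Different pairs $(i,j)$ give different pairs $(a,b)\in\mathcal D$. On $\mathcal B(a,b)$, each $\gamma_\nu$ has one point in each of the two cycles, so $c(\gamma_\nu,g)=m$. Also $g\notin\mathcal N$, because $a+b\ge2\sqrt m>t$. Since $\pi(a,b)=ab/\binom n2$, equation \eqref{eq:B} gives
\[
\Pb\gg n^{-2}\sum(ij)^{1-M},
\]
where the sum is over these pairs $(i,j)$. For $M\ge3$ the term $(5,7)$ suffices.

For $M\le2$, put $x_p=\sum_{s=1}^{u}p^{s(1-M)}$, where $p^u$ exactly divides $m$. The sum equals
\[
x_5x_7\prod_{p\mid m,\ p\ne5,7}(1+2x_p)\ \ge\ \frac1{63}\prod_{p\mid m}(1+2x_p).
\]
For $M=1$ the last product is $d(m^2)$. For $M=2$ we have $x_p\le1/(p-1)$, so $1+2x_p\ge(1+x_p)^2(1-p^{-2})$. The product is then at least $(\sigma(m)/m)^2/\zeta(2)$.
\end{proof}

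\end{document}
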